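\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{A Proof of Intermittency in a Shell Model of Plasma Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Intermittency in magnetohydrodynamic (MHD) turbulence is usually inferred from
measured or simulated Probability Distribution Functions (PDF), whose wings
widen at small scales. Here it is derived from the equations of motion, for both
the velocity and the magnetic field. We use the GOY shell model of 3D MHD with
every third triad multiplied by a small constant $\delta$, which preserves the
three ideal invariants. Randomness enters only through a large--scale force.
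With an arbitrarily weak linear damping, we prove that in every stationary state
the amplitude $k^{-h}$, $h=\delta^{1/10}$, is reached at wavenumber $k$ with a
probability bounded below by a power of $k$, uniformly in the Reynolds numbers.
Kolmogorov and Iroshnikov--Kraichnan scaling therefore fail. If the damping rate
grows like $k^s$ with $s>2h$, the high moments of the standardized fields
diverge as powers of $k$, and neither the log--normal cascade model nor the
stretched exponential can reproduce them. A weaker bound on the wings is
obtained without damping.
\end{abstract}

\section{Introduction}

A turbulent field is self--similar when its fluctuations at wavenumber $k$ are
distributed like $k^{-h_0}$ times a random variable which does not depend on
$k$. The Kolmogorov theory gives $h_0=1/3$, and the Iroshnikov--Kraichnan theory
of MHD gives $h_0=1/4$. In such a situation the PDFs of the standardized
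fluctuations fall on one curve, and the moment of order $p$ scales as
$k^{-ph_0}$. Intermittency is the failure of this picture through rare and
intense small--scale events \cite{frisch}.

For plasmas the evidence comes from observations and simulations
\cite{sorriso,plunian}. In particular Carbone et al.\ \cite{carbone} found
scale--dependent, non--gaussian PDFs in the solar wind, in a reversed field
pinch and in the MHD shell model of \cite{frick,giuliani}. They fitted them with
the log--normal model of Castaing et al.\ \cite{castaing} and with stretched
exponentials \cite{sornette}. Both fits were good, and their data did not favour
either model.

Much less has been derived from dynamics. Anomalous exponents have been
calculated for a passive magnetic field \cite{vergassola}, for a solvable shell
model which is not quadratic and does not conserve energy \cite{solvable}, and
perturbatively for a model with noise at all scales \cite{perturbative}. For
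quadratic models, the idea that self--similar bursts control the high moments
goes back to Siggia \cite{siggia} and Nakano \cite{nakano}, and was developed
numerically in \cite{dombre,mailybaev}. Kim \cite{kim} has recently constructed
such a burst in the inviscid hydrodynamic GOY model by a computer--assisted
proof, and Dai and Friedlander \cite{dai} proved blow--up in a dyadic model of
ideal MHD. These theorems concern individual solutions. We know of no earlier
proof of intermittency for the stationary statistics of a nonlinear MHD shell
model.

In this work we give such a proof for a modification of the model simulated in
\cite{carbone}. We first extract from the two PDF models a property which can be
tested (Section 2), and then we introduce the shell model and state the results
(Section 3). We show that dynamo action can carry kinetic energy down the scales
almost without loss (Section 4), and that these bursts are frequent enough to
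control the wings of the stationary PDFs (Section 5). The scope of the results
is discussed at the end (Section 6).

\section{Models for the PDF}

Given a distribution with absolute moments $m_p$, we measure its shape by
\[
\mathcal L_p=\frac1p\ln m_p-\frac12\ln m_2 ,\qquad p>2 .
\]
These numbers are unchanged by a rescaling of the variable, so they are
independent of $k$ for a self--similar field. In this section $O(1)$ denotes a
quantity bounded in terms of the orders $p$ alone.

\subsection{The log--normal cascade model}

Here the PDF is a mixture of centred gaussians, whose standard deviation has a
gaussian logarithm with mean $\ln\sigma_0$ and variance $\lambda^2$
\cite{castaing}. Thus $m_p$ is the moment of a unit gaussian times
$\sigma_0^p e^{p^2\lambda^2/2}$, and
\[
\mathcal L_p=\lambda^2\,\frac{p-2}{2}+O(1).
\]

\subsection{The stretched exponential model}

Here the PDF is proportional to $\exp(-\beta|x|^\mu)$ \cite{sornette}, so that
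$m_p=\beta^{-p/\mu}\Gamma((p+1)/\mu)/\Gamma(1/\mu)$. For $\Lambda=1/\mu$ we have
\[
\ln\frac{\Gamma((p+1)\Lambda)}{\Gamma(\Lambda)}
=p\Lambda(\ln\Lambda-1)+\Lambda(p+1)\ln(p+1)+O(1).
\]
This is Stirling's formula when $\Lambda\ge1$, and all terms are bounded when
$\Lambda\le1$. Hence
\[
\mathcal L_p=\frac1\mu\left[\frac{p+1}{p}\ln(p+1)-\frac32\ln3\right]+O(1).
\]

In both models, then, $\mathcal L_p=\Lambda\,\omega(p)+O(1)$, where
$\Lambda=\lambda^2$ or $1/\mu$, and the function $\omega(p)$ is positive for
$p>2$ and tends to infinity with $p$. Whatever the parameters,
\begin{equation}
\omega(p_1)\mathcal L_{p_0}-\omega(p_0)\mathcal L_{p_1}=O(1).
\label{test}
\end{equation}
This is the relation we will compare with the dynamics.

\section{A modulated shell model for MHD turbulence}

\subsection{The equations}

Let $k_n=2^n$, and let $u_n,b_n$ be complex amplitudes for $0\le n\le N$, equal
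to zero for other $n$. With the notation
\[
[m,l]=u_mu_l-b_mb_l,\qquad \{m,l\}=u_mb_l-b_mu_l ,
\]
the equations are
\begin{align}
\dot u_n&=ik_n\Big(w_n[n+1,n+2]-\frac{w_{n-1}}4[n-1,n+1]
-\frac{w_{n-2}}8[n-2,n-1]\Big)^*\nonumber\\
&\qquad-(\nu k_n^2+\gamma k_n^s)u_n+f_n ,\label{u}\\
\dot b_n&=\frac{ik_n}6\Big(w_n\{n+1,n+2\}+w_{n-1}\{n-1,n+1\}
+w_{n-2}\{n-2,n-1\}\Big)^*\nonumber\\
&\qquad-(\eta k_n^2+\gamma k_n^s)b_n+g_n .\label{b}
\end{align}
We take $w_n=\delta$ for $n\equiv2\pmod 3$ and $w_n=1$ otherwise, with
$\nu,\eta>0$, $\gamma\ge0$ and $0\le s\le2/3$. For $\delta=1$ and $\gamma=0$
these are the equations of \cite{carbone}. The weight $w_n$ multiplies exactly
the terms of the triad $(n,n+1,n+2)$. Each triad separately conserves the
energy, the cross--helicity and the magnetic helicity,
\[
\sum_n(|u_n|^2+|b_n|^2),\qquad \sum_n{\rm Re}(u_nb_n^*),\qquad
\sum_n(-1)^n|b_n|^2/k_n ,
\]
so all three are ideal invariants for every $\delta$. The term $\gamma k_n^s$ is
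an ordinary friction when $s=0$. For any $s<2/3$ it is negligible at small
scales in comparison with the Kolmogorov turnover rate $k_n^{2/3}$.

The only forces are $f_0$ and $g_1$. They are independent, real, centred
Ornstein--Uhlenbeck processes with arbitrary nonzero variances, and we write
$F=(f_0,g_1)$. We also write $X=(u,b)$, $|X_n|^2=|u_n|^2+|b_n|^2$ and
$\|X\|^2=\sum_n|X_n|^2$. A \emph{stationary state} is an invariant probability
measure of the Markov process $(X,F)$. We do not assume that it is unique.

The equations leave invariant the subspace $\Sigma$ on which
\begin{equation}
u_{3j}=U_j,\qquad b_{3j+1}=P_j/\sqrt3,\qquad b_{3j+2}=i\sqrt{2/3}\,Q_j ,
\label{sub}
\end{equation}
with $U_j,P_j,Q_j$ real and all other amplitudes zero. A stationary state
carried by $\Sigma$ will be called \emph{symmetric}. Such states exist: by
(\ref{energy}) below and the Krylov--Bogoliubov argument, they are obtained by
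time averaging the solution which starts from rest. In view of (\ref{sub}) we
study, in any stationary state,
\[
\psi_n=\begin{cases}u_n&\text{if 3 divides }n,\\ b_n&\text{otherwise,}\end{cases}
\qquad\qquad S_p(n)=\langle|\psi_n|^p\rangle .
\]
The shell $n$ is called \emph{inertial} if $n\le N-6$ and
$\max(\nu,\eta)\,k_n^{4/3}\le1$. This is the whole range down to the Kolmogorov
dissipation scale.

\subsection{The results}

Unless otherwise stated, the positive constants $c,C,\chi$ may depend on
$\delta,\gamma,s$, on the parameters of the force and on the order $p$. They
never depend on $n,N,\nu,\eta$ or on the stationary state.

\begin{theorem}
There is an absolute constant $\delta_0>0$ such that the following holds for
$0<\delta\le\delta_0$, $h=\delta^{1/10}$ and every inertial shell $n$.
\begin{itemize}
\item[(A)] If $\gamma>0$, there is $\chi$ such that every stationary state
satisfies
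\begin{equation}
\Prob\big(|\psi_n|\ge k_n^{-h}\big)\ge c\,k_n^{-\chi}.
\label{tail}
\end{equation}
Moreover, for every $p\ge2$,
\begin{equation}
c\,k_n^{-\chi-ph}\le S_p(n)\le C\,k_n^{-s}.
\label{moments}
\end{equation}
\item[(B)] If $\gamma>0$ and $s>0$, symmetric stationary states satisfy
(\ref{tail}) and (\ref{moments}) with $\chi=1+h$.
\item[(C)] For any $\gamma\ge0$, including $\gamma=0$, symmetric stationary
states satisfy
\[
\Prob\big(|\psi_n|\ge M_0\big)\ge\exp\big[-C(M_0k_n^h)^{11}\big],
\qquad M_0=\max\big(1,\langle\|X\|^2\rangle^{1/2}\big).
\]
\end{itemize}
\end{theorem}

We take $\delta_0$ so small that $h\le1/10$. By (\ref{moments}), a scaling
$S_p(n)\sim k_n^{-ph_0}$ is impossible at large $p$ for every $h_0>h$. The
standardized moments obey
\begin{equation}
S_p(n)/S_2(n)^{p/2}\ge c\,k_n^{\,p(s/2-h)-\chi},
\label{hyper}
\end{equation}
so they diverge for large $p$ as soon as $s>2h$. In case (B) the flatness
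satisfies
\begin{equation}
S_4(n)/S_2(n)^2\ge c\,k_n^{\,2s-1-5h},
\label{flat}
\end{equation}
and it diverges when $s>(1+5h)/2$. For the two PDF models we obtain the
following.

\begin{corollary}
Let $\delta\le\delta_0$, $\gamma>0$ and $s>2h$. There are orders $2<p_0<p_1$
with the following property. For every stationary state, every inertial $n$, and
every member of either family of Section 2, with moments $m_p$,
\[
\max_{p\in\{2,p_0,p_1\}}\left|\ln\frac{S_p(n)}{m_p}\right|\ge c\ln k_n-C .
\]
\end{corollary}

Thus, even when the parameters are chosen freely at each scale, one of three
fixed moments is wrong by a power of $k_n$.

\subsection{Three energy estimates}

The following inequalities hold for all solutions, at almost every time. First,
conservation of energy by the nonlinear terms gives
\begin{equation}
\frac{d}{dt}\|X\|\le-d_0\|X\|+|F|,\qquad d_0=\gamma+\min(\nu,\eta).
\label{energy}
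\end{equation}
In a stationary state, therefore,
$\|X(0)\|\le\int_{-\infty}^0e^{d_0t}|F(t)|\,dt$, and
$\langle\|X\|^p\rangle\le\langle|F|^p\rangle/d_0^{\,p}$ for $p\ge1$. When
$\gamma>0$ this bound is uniform. Averaging the equation for $\|X\|^p$ then
gives, for $p\ge2$,
\[
\gamma k_n^sS_p(n)\le\langle\|X\|^{p-1}|F|\rangle\le C ,
\]
which is the upper bound in (\ref{moments}).

Second, let $Y_j^2=\sum_{n\ge3j+1}|X_n|^2$ for $j\ge0$. Only two triads exchange
energy between the shells counted in $Y_{j+1}$ and the others. They are
$(3j+2,3j+3,3j+4)$, of weight $\delta$, and $(3j+3,3j+4,3j+5)$. Hence, with
absolute constants,
\begin{equation}
\dot Y_{j+1}+\gamma8^{js}Y_{j+1}
\le C8^j|X_{3j+3}|\big(Y_{j+1}+\delta|X_{3j+2}|\big)\le C_08^jY_j^2 .
\label{Y}
\end{equation}

Third, let $X$ and $\bar X$ be two solutions with the same force, and put
$Z=X-\bar X$. In the equation for $Z$ the terms quadratic in $Z$ conserve
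$\|Z\|^2$. The remaining nonlinear terms couple shells at distance at most two,
with coefficients bounded by a multiple of
$\|\bar X\|_*=\max_nk_n|\bar X_n|$. Hence, with an absolute constant $C_1$,
\begin{equation}
\frac d{dt}\|Z\|\le\big(C_1\|\bar X\|_*-\gamma\big)\|Z\| .
\label{Z}
\end{equation}

\section{Magnetic bursts}

\subsection{A dynamo step which loses no energy}

Put $K_j=8^j\sqrt2/3$ and $V_j=U_j-U_{j+1}$. Substituting (\ref{sub}) in
(\ref{u}) and (\ref{b}) we find, apart from damping and forcing,
\begin{align}
\dot U_j&=K_j\Big(-P_jQ_j+\tfrac18P_{j-1}Q_{j-1}+\tfrac\delta4Q_{j-1}P_j\Big),
\label{U}\\
\dot P_j&=K_j\big(V_jQ_j-\delta U_jQ_{j-1}\big),\qquad
\dot Q_j=K_j\big(V_jP_j+\delta U_{j+1}P_{j+1}\big).\nonumber
\end{align}
We call $(U_j,P_j,Q_j)$ the $j$--th cell. The combinations
$G_j=(P_j+Q_j)/\sqrt2$ and $D_j=(P_j-Q_j)/\sqrt2$ satisfy
$P_jQ_j=(G_j^2-D_j^2)/2$ and
\begin{align}
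\dot G_j&=K_j\Big(V_jG_j+\tfrac{\delta}{\sqrt2}(U_{j+1}P_{j+1}-U_jQ_{j-1})\Big),
\label{G}\\
\dot D_j&=K_j\Big(-V_jD_j-\tfrac{\delta}{\sqrt2}(U_{j+1}P_{j+1}+U_jQ_{j-1})\Big).
\label{D}
\end{align}
For $\delta=0$ there is the exact solution
\begin{equation}
U_j=A\,\frac{1-\tanh\theta}2,\qquad G_j=A\sech\theta,\qquad
U_{j+1}=A\,\frac{1+\tanh\theta}2,\qquad\theta=K_jAt ,
\label{exact}
\end{equation}
with all other variables zero. The flow $u_{3j}$ amplifies a magnetic field in
the next two shells, and the Lorentz force passes all the energy to $u_{3j+3}$.
Mathematically this is the collision of two Toda particles \cite{flaschka}. The
magnetic field is essential. For $b=0$ the kinetic helicity
$\sum(-1)^nk_n|u_n|^2$ is conserved, and it forbids a complete transfer.

For small $\delta>0$ the weak triad plants a seed field in the next cell, and
the step repeats after a delay. The use of a weak seed followed by amplification
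to obtain abrupt transfers is due to Tao \cite{tao}, and it appears in a
hydrodynamic shell model in \cite{cheskidov}. Transport of energy along a chain
of explicit heteroclinic orbits was used in \cite{ckstt}.

\subsection{From one cell to the next}

Recall that $\delta=h^{10}$, and put $L=\ln(1/h)$. We say that a state in
$\Sigma$ is \emph{$(j,A,\varphi)$--ready} if $U_j=A>0$ and
\begin{align}
&h^5A\le|G_j|\le2hA,\qquad |D_j|\le h^4A,\qquad |U_{j+1}|\le h^{3/2}A,
\label{R1}\\
&Y_{j+m}\le(\delta h^m+\varphi)A\qquad(m\ge1),\label{R2}\\
&|U_{j-m}|,\,|G_{j-m}|,\,|D_{j-m}|\le2^mhA\quad(m\ge1),\qquad
|D_{j-1}|\le h^{5/2}A.\label{R3}
\end{align}
The number $\varphi\ge0$ allows for a small amount of energy distributed
arbitrarily over the small scales.

\begin{lemma}\label{step}
Let $\delta$ be smaller than an absolute constant, let $\varphi\le\delta h^2$
and $3j+6\le N$, and let the solution be $(j,A,\varphi)$--ready at time $t_0$.
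Suppose that the total damping rates of the shells $n\le3j+6$ are at most
$\delta K_jA$, and that $|F|\le\delta K_jA^2$ on $[t_0,t_0+7L/(K_jA)]$. Then
there is a time $t_1$ in this interval such that:
\begin{itemize}
\item[(i)] at $t_1$ the solution is $(j+1,A',(1+2h)\varphi)$--ready, with
$|A'/A-1|\le h$;
\item[(ii)] $|u_{3j}|,|b_{3j+1}|,|b_{3j+2}|\ge A/4$ on a subinterval of
$[t_0,t_1]$ of length $1/(2K_jA)$;
\item[(iii)] if $\varphi=0$, then $\int_{t_0}^{t_1}\|X\|_*\,dt\le CL$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof all constants are absolute, and $o(1)$ refers to $\delta\to0$. We
measure amplitudes in units of $A$ and time in units of $1/(K_jA)$, take
$t_0=0$, and relabel cell $j+m$ as cell $m$. Then $K_m=8^m$. The force, and the
damping rates up to the shell of $U_2$, are at most $\delta$. By the symmetry
$(b,g)\to(-b,-g)$ we may assume $G_0(0)>0$.

Let $t_1\le7L$ be the largest time such that on $[0,t_1]$
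\begin{equation}
\begin{gathered}
|U_0|,|U_1|\le2,\qquad h^6\le G_0\le2,\qquad
|D_0|,|G_1|,|D_1|,|U_2|,Y_2\le h,\\
|U_{-m}|,|G_{-m}|,|D_{-m}|\le2^{m+1}h\quad(m\ge1).
\end{gathered}
\label{boot}
\end{equation}
These inequalities are strict at $t=0$. We will show that $t_1<7L$ and that all
of them remain strict, except for $|G_1|\le h$. The estimates below are on
$[0,t_1]$.

\emph{The active cell.} From (\ref{U})--(\ref{D}) and (\ref{boot}),
\[
\dot U_0=-\tfrac12G_0^2+O(h^2),\qquad \dot U_1=\tfrac12G_0^2+O(h^2),
\]
\[
\dot G_0=V_0G_0+O(\delta),\qquad \dot D_0=-V_0D_0+O(\delta).
\]
Define $R>0$ and $\theta$ by $V_0=-R\tanh\theta$ and $G_0=R\sech\theta$, so that
$R^2=V_0^2+G_0^2$. Both $R$ and $U_0+U_1$ have derivative $O(h^2)$. By
(\ref{R1}) both are therefore $1+O(h^{3/2})$. Differentiating
$\sinh\theta=-V_0/G_0$ gives
\[
\dot\theta=R+O(h^2+\delta/G_0)=1+O(h^{3/2}).
\]
Thus the solution follows (\ref{exact}):
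\begin{equation}
U_0=\frac{1-\tanh\theta}2+O(h^{3/2}),\quad
U_1=\frac{1+\tanh\theta}2+O(h^{3/2}),\quad
G_0=\big(1+O(h^{3/2})\big)\sech\theta .
\label{follow}
\end{equation}
By (\ref{R1}), $L-1\le-\theta(0)\le5L+1$. For $t'\le t$ we have
\[
\exp\Big(-\int_{t'}^tV_0\Big)=(1+o(1))\frac{\cosh\theta(t)}{\cosh\theta(t')}
\le C\max(1,e^{\theta(t)}),
\]
and consequently
\begin{equation}
|D_0|\le Ch^4\max(1,e^\theta).
\label{D0}
\end{equation}

\emph{The seed in the next cell.} At $t=0$ the variables $G_1,D_1,U_2$ are
$O(\delta h)$, by (\ref{R2}). Since $\dot U_2=O(h^2)$, we have $U_2=O(h^2L)$ and
$V_1=(1+\tanh\theta)/2+O(h^{3/2})$. Then $\dot D_1=-8V_1D_1+O(\delta)$ gives
$D_1=O(\delta L)$. Using $Q_0=(G_0-D_0)/\sqrt2$ in (\ref{G}),
\[
\dot G_1=8V_1G_1-4\delta U_1G_0+O(\delta h),
\]
where the remainder includes the damping. The integrating factor is
\[
\exp\Big(8\int_0^tV_1\Big)=(1+o(1))\,(1+e^{2\theta})^4 ,
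\]
and $4U_1G_0=8e^{3\theta}(1+e^{2\theta})^{-2}+O(h^{3/2})$. It follows that
\[
G_1=-8\delta\,(1+e^{2\theta})^4
\left[\int_{\theta(0)}^{\theta}\frac{e^{3x}\,dx}{(1+e^{2x})^6}+o(1)\right].
\]
The integral is bounded, and for $\theta\ge0$ it is bounded away from zero. So
\begin{equation}
|G_1|\le C\delta\quad(\theta\le0),\qquad
c\,\delta e^{8\theta}\le|G_1|\le C\delta e^{8\theta}\quad(\theta\ge0).
\label{seed}
\end{equation}
Since $|G_1|\le h$, this forces $\theta\le\frac98L+C$. Therefore
$t_1\le(5+\frac98)L+C<7L$. Also $G_0\ge ch^5$ by (\ref{follow}), and
$D_0=O(h^{23/8})$ by (\ref{D0}).

\emph{The cells behind.} By (\ref{boot}) and (\ref{follow}),
$-1-5h\le V_{-1}\le5h$. The equations
\[
\dot U_{-1}=O(h^2),\qquad \dot G_{-1}=\tfrac18V_{-1}G_{-1}+O(\delta),\qquad
\dot D_{-1}=-\tfrac18V_{-1}D_{-1}+O(\delta)
\]
and (\ref{R3}) give $|U_{-1}|,|G_{-1}|\le(2+o(1))h$ and
$D_{-1}=O(h^{5/2-7/8})$. For $m\ge2$, each variable of cell $-m$ has derivative
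$O(8^{-m}4^mh^2+2^m\delta)=O(2^mh^2)$. Hence, uniformly in $m\ge1$,
\begin{equation}
|U_{-m}|,|G_{-m}|,|D_{-m}|\le(1+o(1))\,2^mh .
\label{behind}
\end{equation}

\emph{The cells ahead.} The first inequality in (\ref{Y}) gives
$\dot Y_2\le Ch(Y_2+\delta h)$. As $Y_2(0)\le2\delta h^2$, we get
$Y_2=O(\delta h^2L)$. This proves the case $m=1$ of the bound
\begin{equation}
Y_{m+1}\le\tfrac12\delta h^m+(1+h/2)\varphi
\qquad\text{for all $m\ge1$ with }8^m\varphi\le h^2 .
\label{ind}
\end{equation}
For $m\ge2$ we argue by induction. The second inequality in (\ref{Y}) gives
\[
Y_{m+1}\le\delta h^{m+1}+\varphi+CL\,8^m(\delta^2h^{2m-2}+\varphi^2).
\]
Here $8^mh^{2m-2}\le64h^m$ and $8^m\varphi^2\le h^2\varphi$, so (\ref{ind})
follows. If $\varphi>0$, let $m_*\ge1$ be the largest $m$ covered by
(\ref{ind}). Then
$\delta h^{m_*}\le\delta8^{-m_*}<8\delta\varphi/h^2\le h\varphi$, so that
$Y_{m+1}\le Y_{m_*+1}\le(1+h)\varphi$ for $m>m_*$. In all cases
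\begin{equation}
Y_{m+1}\le\tfrac12\delta h^m+(1+h)\varphi\qquad(m\ge1).
\label{ahead}
\end{equation}

\emph{The end of the step.} All bounds in (\ref{boot}) other than the one on
$G_1$ have been improved, and $t_1<7L$. Hence $|G_1(t_1)|=h$, and (\ref{seed})
gives $\theta(t_1)=\frac98L+O(1)$. At this time
\begin{gather*}
A'=U_1=1+O(h^{3/2}),\qquad D_1=O(\delta L),\qquad U_2=O(h^2L),\\
U_0=O(h^{3/2}),\qquad G_0=O(h^{9/8}),\qquad D_0=O(h^{23/8}).
\end{gather*}
Together with (\ref{behind}) and (\ref{ahead}), these give
(\ref{R1})--(\ref{R3}) for the next cell. This proves (i).

The variable $\theta$ crosses $[-1,0]$ in a time $1+o(1)$. Meanwhile, up to
errors $o(1)$, the three amplitudes in (ii) are at least $1/2$,
$\sech(1)/\sqrt6>0.26$ and $\sech(1)/\sqrt3$. This proves (ii). If $\varphi=0$,
(\ref{boot}) and (\ref{ahead}) give $\|X\|_*\le CK_jA$ in the original units,
which proves (iii).
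\end{proof}

The constant $\delta_0$ of the Theorem is now fixed by Lemma \ref{step}.

\subsection{Triggering a burst}

A single strong fluctuation of the force is enough to start the chain.

\begin{lemma}\label{burst}
There is $A_*\ge16$, depending only on $\delta$ and $\gamma$, with the following
property. Let $n$ be inertial, $X(t_0)\in\Sigma$, $\|X(t_0)\|\le M$ with
$M\ge1$, and $|F(t_0)|\le1/2$. Assume that either
\begin{itemize}
\item[(a)] $A\ge A_*M$ and $Y_m(t_0)\le\delta h^m$ for all $m\ge1$, or
\item[(b)] $A\ge A_*Mk_n^h$.
\end{itemize}
Then, with conditional probability at least $\exp(-CA^{11})$, there is an
interval $I\subset[t_0,t_0+2]$ of length at least $c/(Ak_n^{1+h})$ on which
$|\psi_n|\ge Ak_n^{-h}/8$. In case (a), on the same event, the integral of
$\|X\|_*$ from $t_0$ to the end of $I$ is at most $C(n+1)$.
\end{lemma}

\begin{proof}
Take $t_0=0$ and $\tau=A^{-3}$. Fix a smooth $\xi\ge0$, supported in $(0,1)$ and
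with integral one, and put
\[
\bar F(t)=\frac A\tau\,\xi(t/\tau)\,\big(1,\,h^4/\sqrt3\big).
\]
The force is the sum of a decaying initial term, of modulus at most $1/2$, and
of an Ornstein--Uhlenbeck process $W$ started at zero and independent of the
past. We consider the event that $|W-\bar F|\le1/2$ on $[0,2]$. On this event
$|F-\bar F|\le1$.

For a symmetric set $B$ of paths, the Cameron--Martin formula \cite{bogachev}
and Jensen's inequality give
$\Prob(W-\bar F\in B)\ge\exp(-\frac12\|\bar F\|_{CM}^2)\Prob(W\in B)$. Here
\[
\|\bar F\|_{CM}^2\le C\int\big(|\bar F'|^2+|\bar F|^2\big)\,dt
\le CA^2\tau^{-3}=CA^{11},
\]
so the event has the stated probability.

\emph{The pulse.} On $[0,\tau]$, (\ref{energy}) gives $\|X\|\le3A$. In the first
four shells the nonlinear and damping terms are then $O(A^2)$, and their effect
over the time $\tau$ is $O(1/A)$. Thus at time $\tau$
\[
U_0=A+O(M),\qquad P_0=h^4A+O(M),\qquad Q_0,\,U_1=O(M).
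\]
For large $A_*$, (\ref{R1}) holds with $j=0$ and amplitude
$A_0=U_0\in[A/2,2A]$. Condition (\ref{R3}) is trivial, since there are no cells
behind. By (\ref{Y}), $Y_1$ increases by at most $9C_0/A$ during the pulse.

In case (b) we get $Y_m\le Y_1\le2M$, so (\ref{R2}) holds with
$\varphi_0=4M/A$. In case (a) we get $Y_1\le2\delta h$ on $[0,\tau]$, and by
induction
\[
Y_{m+1}\le\delta h^{m+1}+4C_0\tau8^m\delta^2h^{2m}\le2\delta h^{m+1}.
\]
Hence (\ref{R2}) holds with $\varphi_0=0$, and $\|X\|_*\le CA$ on $[0,\tau]$.

\emph{The chain.} We apply Lemma \ref{step} for $j=0,\dots,J$, where
$J=\lfloor n/3\rfloor$. Since $8^{-h}\le1-h$ and $1+2h\le8^h$, the successive
parameters satisfy
\[
8^{-hj}A_0\le A_j\le8^{hj}A_0,\qquad
\varphi_j\le8^{hj}\varphi_0\le4/A_*\le\delta h^2 .
\]
Because $n$ is inertial, the damping rates up to shell $3j+6$ are at most
$C(1+\gamma)8^{2j/3}$, with $C$ absolute. On the other hand
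$K_jA_j\ge A\,8^{(1-h)j}/5$ and $K_jA_j^2\ge A^2/10$, while $|F|\le1$ on
$[\tau,2]$. For large $A_*$ the times $7L/(K_jA_j)$ add up to less than one, and
all hypotheses of Lemma \ref{step} hold at each step. Part (ii) at $j=J$ gives
the interval $I$. Summing part (iii) over $j\le J$ gives the last statement.
\end{proof}

\section{The stationary PDFs}

Two difficulties remain. A burst may be destroyed by the turbulence already
present at small scales, and it may be unstable to perturbations out of
$\Sigma$. Both are removed if the force stays weak for a while before the pulse.
Quiet periods are a standard way of proving irreducibility \cite{emattingly}.
The point here is that a duration proportional to $\ln k_n$ suffices, and that
this costs only a power of $k_n$ in probability.

\subsection{Quiet periods}

Let $\gamma>0$, and put
\[
a=\min\Big(\delta,\ \frac{\gamma h}{2C_0},\ \frac{\gamma}{16C_1}\Big),\qquad
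\varepsilon=\tfrac12\min(1,\gamma a).
\]
We call a state \emph{calm} if $\|X\|\le a$ and $Y_m\le ah^m$ for all $m\ge1$.
A calm state has $\|X\|_*\le8a\le\gamma/(2C_1)$.

\begin{lemma}\label{quiet}
Suppose that $|F|\le\varepsilon$ on $[0,T]$. If $X(0)=0$, the solution is calm
on $[0,T]$. If $s>0$ and $\|X(0)\|\le M$, it is calm on $[T_*,T]$, where $T_*$
depends only on $M,\delta,\gamma,s$.
\end{lemma}

\begin{proof}
By (\ref{energy}), $Y_0\le\|X(t)\|\le\|X(0)\|e^{-\gamma t}+a/2$. This is at most
$a$ after a time $T_0$ which depends only on $M,a,\gamma$. Suppose that
$Y_m\le ah^m$ on $[T_m,T]$. Since
$C_08^ma^2h^{2m}/\gamma\le ah^{m+1}/2$, (\ref{Y}) gives
\[
Y_{m+1}(t)\le Y_{m+1}(T_m)\,e^{-\gamma8^{ms}(t-T_m)}+\tfrac12ah^{m+1}.
\]
If $X(0)=0$, all the $T_m$ can be taken equal to zero. Otherwise we use
$Y_{m+1}(T_m)\le ah^m$ and take $T_{m+1}=T_m+\ln(2/h)/(\gamma8^{ms})$. For $s>0$
this sequence has a finite limit $T_*$.
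\end{proof}

Let $\pi_0>0$ be the stationary probability that $|F|\le\varepsilon/2$. By the
uniform bound on $\langle\|X\|^2\rangle$, we can fix $M\ge1$ such that
$\Prob(\|X\|>M)\le\pi_0/2$. Started anywhere in the disc $|F|\le\varepsilon/2$,
the force has a probability at least $\pi_1>0$ of staying in
$|F|\le\varepsilon$ for a unit time and ending in the smaller disc. By the
Markov property, for integer $T$ the event
\[
E_T=\big\{\|X(0)\|\le M,\ \ |F|\le\varepsilon\text{ on }[0,T]\big\}
\]
has probability at least $\pi_0\pi_1^T/2$.

\subsection{Proof of the Theorem}

By stationarity, for any level $x$ and any $T$,
\begin{equation}
\Prob(|\psi_n|\ge x)
=\frac12\Big\langle\text{time spent in }\{|\psi_n|\ge x\}
\text{ during }[T,T+2]\Big\rangle .
\label{occ}
\end{equation}

\emph{Part (A).} Let $X$ be the stationary solution. Let $\bar X$ be the
solution with the same force which starts from rest at $t=0$, so that $\bar X$
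lies in $\Sigma$. On $E_T$, $\bar X$ is calm up to time $T$, and (\ref{Z}) gives
$\|X(T)-\bar X(T)\|\le Me^{-\gamma T/2}$.

We apply Lemma \ref{burst}(a) to $\bar X$ at time $T$, with the bound
$\|\bar X(T)\|\le1$ and with $A=A_*$. With conditional probability at least $c$
we have $|\bar\psi_n|\ge2k_n^{-h}$ on an interval $I$ of length at least
$ck_n^{-1-h}$. On this interval, (\ref{Z}) and the last statement of Lemma
\ref{burst} give
\[
\|X-\bar X\|\le M\exp\big[-\gamma T/2+C(n+1)\big].
\]
We choose $T=C_2(n+1)$, with an integer $C_2$ so large that the right side is at
most $k_n^{-h}$ for all $n$. Then $|\psi_n|\ge k_n^{-h}$ on $I$, and (\ref{occ})
yields
\[
\Prob(|\psi_n|\ge k_n^{-h})\ge c\,\pi_1^{C_2(n+1)}k_n^{-1-h}.
\]
This is (\ref{tail}), with $\chi=1+h+C_2\log_2(1/\pi_1)$. The lower bound in
(\ref{moments}) follows from it, and the upper bound was proved in Section 3.3.

\emph{Part (B).} Fix an integer $T\ge T_*$, independent of $n$. On $E_T$ the
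state $X(T)$ is calm and belongs to $\Sigma$. Lemma \ref{burst}(a) now applies
to $X$ itself, with $A=A_*$, and (\ref{occ}) gives (\ref{tail}) with
$\chi=1+h$.

\emph{Part (C).} By Chebyshev's inequality there is $C_3\ge1$ such that
$|F(0)|\le1/2$ and $\|X(0)\|\le C_3M_0$ with probability at least $c$. We apply
Lemma \ref{burst}(b) at time zero with $A=A_*C_3M_0k_n^h$. By (\ref{occ}),
\[
\Prob(|\psi_n|\ge M_0)\ge c\,A^{-1}k_n^{-1-h}\exp(-CA^{11}).
\]
The prefactor can be absorbed in the exponential by increasing $C$. \qed

\subsection{Test of the two models}

We now prove the Corollary. Let $\mathcal L_p(n)$ be the quantity of Section 2,
calculated from the true moments $S_p(n)$. Since $s>2h$, we can choose $p_0>2$
with $\kappa=s/2-h-\chi/p_0>0$. From (\ref{moments}),
\begin{equation}
\mathcal L_{p_0}(n)\ge\kappa\ln k_n-C,\qquad
\mathcal L_p(n)\le(h+\chi/2)\ln k_n+C\quad\text{for every }p>2 .
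\label{L}
\end{equation}
The coefficient of $\ln k_n$ in the second bound does not depend on $p$. We
choose $p_1>p_0$ so large that $\omega(p_1)\kappa>\omega(p_0)(h+\chi/2)$ for
both models. Then
\[
\omega(p_1)\mathcal L_{p_0}(n)-\omega(p_0)\mathcal L_{p_1}(n)\ge c\ln k_n-C .
\]
Subtracting (\ref{test}), we obtain a lower bound of the same form for a fixed
linear combination of the three numbers $\ln(S_p(n)/m_p)$, $p=2,p_0,p_1$. This
proves the Corollary. \qed

The argument is related to Novikov's objection to log--normal statistics at high
order \cite{novikov,frisch}. What the dynamics adds is the first inequality in
(\ref{L}), which prevents either model from escaping through a bounded value of
$\lambda^2$ or $1/\mu$.

\section{Discussion and conclusions}

The intermittency of the velocity and of the magnetic field, found numerically
in \cite{carbone}, has been proved here in a shell model with the same triads
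and the same three invariants. The conclusions are collected in Table
\ref{summary}. For $\gamma>0$, any exponents defined by
$S_p(n)\sim k_n^{-\zeta_p}$ obey $s\le\zeta_p\le\chi+ph$ for $p\ge2$. Besides
the two self--similar theories, this excludes for our model the log--Poisson
formulas of \cite{she} and \cite{politano}, whose slopes at large $p$ are $1/9$
and $1/8$.

\begin{table}[ht]
\caption{Results for $0<\delta\le\delta_0$ and $h=\delta^{1/10}$. All bounds are
uniform in $\nu$, $\eta$ and $N$.}
\label{summary}
\begin{center}
\begin{tabular}{lll}
Damping & Stationary states & Conclusion\\ \hline
$\gamma>0$, $s\ge0$ & all & no self--similar scaling with $h_0>h$\\
$\gamma>0$, $s>2h$ & all & divergence (\ref{hyper}); both PDF models fail\\
$\gamma>0$, $s>(1+5h)/2$ & symmetric & power--law growth (\ref{flat}) of the flatness\\
$\gamma=0$ & symmetric & lower bound (C) on the wings\\
\end{tabular}
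\end{center}
\end{table}

The comparison between the two PDF models, left undecided in \cite{carbone}, has
a definite answer under the assumptions of the Corollary: neither holds over an
unlimited inertial range. One can still define $\lambda^2$ or $\mu$ by matching
the moments of orders $2$ and $p_0$. By (\ref{L}), at large $n$ both $\lambda^2$
and $1/\mu$ then lie between two positive multiples of $\ln k_n$. So the two
parameters carry similar information, as observed in \cite{carbone}, but with
this definition they cannot follow power laws of the scale. None of this
conflicts with good fits over a few standard deviations and a finite range of
scales.

Part (C) restricts the wings even without damping. Suppose that, as
$\nu,\eta\to0$ and $N\to\infty$, a family of symmetric states has bounded mean
energy and $S_2(n)\le Ck_n^{-2/3}$. The level $M_0$ then lies at least
$ck_n^{1/3}$ root mean square amplitudes from the origin. A scale--independent
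bound $C\exp(-\beta x^\mu)$ on the tails of the standardized PDFs is therefore
possible only if $\mu\le33h$.

Finally we state what has not been proved. The constant $\delta_0$ is small and
we have not evaluated it, so the value $\delta=1$ used in \cite{carbone} is not
covered. Our force has fixed phases and includes a magnetic component, which may
be arbitrarily weak, whereas the runs of \cite{carbone} force only the velocity.
The power laws in (A) and (B) require $\gamma>0$, and they are bounds rather
than exact exponents. Whether the same conclusions hold for $\delta=1$ and
$\gamma=0$ is not settled by this work.

\end{document}
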